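\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}

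\title{A short proof of smooth singularity formation without quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kadar constructed solutions of the focusing energy critical wave equation in $\R^{3+1}$ in which finitely many solitons with arbitrary velocities shrink into one point at a rate $t^\nu$, $\nu>1$, and showed that for $\nu>8$ some configurations give smooth solutions. We give a short, self-contained proof. The linear theory is reduced to one weighted energy estimate, in which a mass term of size $t^{-2}$ absorbs the resonance and the zero eigenfunctions. A configuration of four solitons gives smooth solutions for every $\nu>1$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the equation
\begin{equation}\label{eq:P}
P[\phi]:=\Box\phi+\phi^5=0,\qquad \Box=-\partial_t^2+\Delta,
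\end{equation}
near the tip of the cone $\M=\{|x|<t\}\subset\R^{3+1}$, and write $\Cone=\{|x|=t>0\}$. For a velocity $|z|<1$ let $\gamma_z=(1-|z|^2)^{-1/2}$, and let
\[
t_z=\gamma_z(t-z\cdot x),\qquad x_z=x+(\gamma_z-1)|z|^{-2}(x\cdot z)z-\gamma_ztz
\]
be the coordinates of its rest frame. The ground state $W=(|x|^2+1/3)^{-1/2}$ generates the travelling waves
\[
W^{\lambda,z,\xi}=\lambda^{1/2}W(\lambda x_z-\xi),\qquad \lambda>0,\quad \xi\in\R^3 .
\]
Our purpose is to give a simple proof of the main theorem of \cite{Kad26}.

\begin{theorem}\label{thm:main}
Let $\nu>1$.

a) Fix a finite set $A\subset\{|z|<1\}$ of velocities, scales $\lambda_z>0$ and signs $\sigma_z\in\{\pm1\}$. For some $T>0$ there is a smooth solution $\phi$ of \eqref{eq:P} in $\M\cap\{t<T\}$, of class $C^\theta$ up to $\Cone$ for every $\theta<\nu/2$, such that
\begin{equation}\label{eq:conv}
\lim_{t\to0}\Big\|\nabla_{t,x}\Big(\phi-\sum_{z\in A}\sigma_zW^{\lambda_zt^{-\nu},z,\xi_z}\Big)\Big\|_{L^2(|x|<t)}=0
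\end{equation}
with all $\xi_z=0$.

b) There are data $(A,\lambda,\sigma)$ with $|A|=4$, constants $\xi_z$, and a solution $\phi\in C^\infty(\{0<t<T,\ |x|\le t\})$ satisfying \eqref{eq:conv}.
\end{theorem}

\begin{remark}[The displacements]\label{rem:xi}
Part a) is the first half of \cite[Theorem 1.1]{Kad26}. Part b) extends the second half from $\nu>8$ to $\nu>1$. The statement printed there, which is announced as preliminary, shows no $\xi_z$, but the solutions constructed there have them: the centres are moved by a constant vector times $t_z^\nu$, which is comparable to the width of a soliton \cite[Definition 3.1, Lemma 5.3]{Kad26}. In Remark~\ref{rem:three} we also obtain smooth solutions from the three solitons used there for $\nu>8$, and check that their displacement is not zero. We therefore read the smooth statement with the constants $\xi_z$, and prove it in that form. We do not claim smooth solutions with all $\xi_z=0$, except for even $\nu$.
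\end{remark}

\emph{Overview of the introduction:} Section~\ref{sec:earlier} recalls earlier work, Section~\ref{sec:result} states the result behind Theorem~\ref{thm:main}, and Section~\ref{sec:ideas} explains where the proof is shorter.

\subsection{Singularity formation: earlier constructions}\label{sec:earlier}

Krieger, Schlag and Tataru \cite{KST09} constructed radial solutions of \eqref{eq:P} with one shrinking soliton, and Krieger and Schlag \cite{KS14} reached all $\nu>1$. They build a very accurate approximate solution and correct it using the distorted Fourier transform. The result has finite regularity at $\Cone$. Smooth solutions are usually found by evolving towards the singularity, as in Hillairet and Rapha\"el \cite{HR12} in four dimensions, and this selects special rates. That prescribed radiation can dictate the rate is the theme of \cite{Jen17,JLR22}.

\paragraph{Many body problems.}
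Global multi-solitons in five dimensions were constructed by Martel and Merle \cite{MM16,MM25}. Kadar's paper \cite{Kad26} is the closest work to ours, and contains the only earlier proof of its theorem that we know. It uses geometric singular analysis for the ansatz. For the linearised equation it uses localised approximate solutions, three families of almost conserved currents, a localised coercivity estimate and a Fredholm argument. Since then, Collot and Li \cite{CL26} have constructed a smooth collapse of two travelling waves in four dimensions, and Chen, Holmer and Shen \cite{CHS26} a concentric collapse of two sign-changing states for \eqref{eq:P}.

\subsection{Main result}\label{sec:result}

Put $\alpha=\nu/2$ and encode scales and signs by the charges $c_z=\sigma_z\gamma_z^{\alpha}\lambda_z^{-1/2}$. The letter $Z$ stands for any of the vector fields
\[
t\partial_t+x\cdot\nabla,\qquad t\partial_i+x_i\partial_t,\qquad x_i\partial_j-x_j\partial_i,
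\]
and $Z^I$ for a product of them. A \emph{radiation} is a smooth solution of $\Box h=0$ in $\M$, homogeneous of degree $\alpha-1$, with $Z^Ih=O(t^{\alpha-1})$ for all $I$. With $r_z=|x_z|$, the field felt by the soliton $z$ and its gradient are
\begin{equation}\label{eq:ez}
e_z=h+\sum_{z'\ne z}c_{z'}\frac{(t_{z'}+r_{z'})^\alpha}{r_{z'}},\qquad F_z=\nabla_{x_z}e_z\big|_{(t_z,x_z)=(1,0)} .
\end{equation}
We call $(A,c,h)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\alpha c_z+e_z\big|_{(t_z,x_z)=(1,0)}=0\qquad\text{for all }z\in A .
\end{equation}
This is the condition found in \cite[Section 5.1]{Kad26}.

\begin{theorem}\label{thm:adm}
Let $\nu>1$ and let $(A,c,h)$ be admissible. There is a solution with the regularity stated in Theorem~\ref{thm:main}\,a) that satisfies \eqref{eq:conv} with
\begin{equation}\label{eq:xi}
\xi_z=\frac{4\pi F_z}{\nu(\nu-1)Mc_z},\qquad M=\frac13\int_{\R^3}|\nabla W|^2 .
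\end{equation}
If $h$ is smooth up to $\Cone$, so is the solution.
\end{theorem}

Theorem~\ref{thm:main} follows from this and from the admissible data exhibited in Lemma~\ref{lem:data}.

\subsection{Ideas of the proof}\label{sec:ideas}

As in \cite{KST09,Kad26}, we construct an approximate solution $\phi_A$ and then correct it. The saving comes from three observations.

\emph{A mass term controls the kernel.}
The ansatz can be arranged so that $5\phi_A^4$ differs from a sum of soliton potentials by $O(t^{-2})$. An energy inequality with a steep weight tolerates such terms, so we may also add $t^{-2}\|v\|_{L^2}^2$ to the energy. The resulting energy still does not control $\|\nabla v\|_{L^2}$ uniformly. It does control the gradient weighted by the distance to the soliton divided by $t$, and this suffices if the multiplier transports the potential. No conservation laws or orthogonality conditions are then needed in the linear theory. Multipliers of this kind come from the energy--virial functionals of \cite{RS11,Jen19} and the momentum corrections of \cite{MM16}. Correcting a high order ansatz by energy estimates alone was done, for instance, in \cite{Per14}.

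\emph{One estimate is enough.}
We use a single weight vanishing to infinite order, chosen after the error is known, and solve by duality in the manner of \cite{Hor63}. Positivity of the fundamental solution turns the $L^2$ bound into a pointwise one, so the contraction takes place in $L^\infty$. Regularity is recovered afterwards from the free wave equation, by commuting with vector fields as in \cite{MR85} and by transport along $\Cone$.

\emph{The iteration preserves one simple condition.}
Near each soliton we only record that $\phi$ minus the soliton is bounded by $t^{\alpha-2}$ times a regularised distance. The alternation between two model operators is from \cite{KST09}. The advanced tails $(t_z+r_z)^\alpha/r_z$ and the use of radiation and modulation are from \cite{Kad26}. Here the wave operator is inverted by Kirchhoff's formula, the tails are linear in the charges, and a centre is moved by translating the whole approximate solution near it. Compare the modulation of the centre of mass in \cite{Hin23}.

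\paragraph{Overview:}
Section~\ref{sec:setup} fixes notation and Section~\ref{sec:model} inverts the model operators. The approximate solution is built in Section~\ref{sec:approx}, the linear estimate is proved in Section~\ref{sec:linear}, and Theorem~\ref{thm:adm} in Section~\ref{sec:nonlinear}. Apart from textbook facts, we quote only the spectral properties (S1) and (S2) of $W$ stated in Section~\ref{sec:model}.

\section{Geometric and analytic setup}\label{sec:setup}

\subsection{Coordinates}

All statements are meant for small $t$. We write $\partial$ for any coordinate derivative and $r=|x|$. On $\M$ we have $r_z<t_z\sim t$. If $d_{zz'}>0$ is the relative rapidity of $z\neq z'$, then
\begin{equation}\label{eq:rapidity}
t_{z'}=t_z\cosh d_{zz'},\qquad r_{z'}=t_z\sinh d_{zz'}\qquad\text{on }\{x_z=0\}.
\end{equation}
Let
\[
\D_z=\{r_z<3\delta t_z\},\qquad \D_\ext=\M\cap\bigcap_z\{r_z>\delta t_z/2\}.
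\]
We take $\delta$ so small that the closures of the $\D_z$ meet each other and $\partial\M$ only at the origin, and that $t_z<t_{z'}$ on $\D_z$ for $z'\ne z$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_z=\chi(r_z/(\delta t_z))$ and $\chi_\ext=1-\sum\chi_z$. When we work \emph{in the rest frame} of $z$, we use $(t_z,x_z)$ and drop the subscripts.

The flows of the fields $Z$ preserve $\M$, and $[\Box,Z]\in\{0,2\Box\}$. Away from $\Cone$, each $t\partial$ is a combination of the $Z$ with smooth coefficients homogeneous of degree $0$.

\subsection{Conormal functions}

Set
\[
R_z=(r_z^2+t_z^{2\nu})^{1/2},\qquad R=\min_zR_z,\qquad y=R/t^\nu,\qquad\epsilon=t^{\nu-1},
\]
so that $1\lesssim y\lesssim1/\epsilon$. We speak of the \emph{smooth case} if $h$ is smooth up to $\Cone$, and of the \emph{rough case} otherwise.

\begin{definition}
Let $\mathsf m=t^aR^b$. A smooth function $f$ on $\M$ belongs to $\cO(\mathsf m)$ if, for all indices,
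\begin{equation}\label{eq:symbol}
|\partial_{t_z}^i\nabla_{x_z}^jf|\lesssim \mathsf m\,t^{-i}R^{-j}\quad\text{on each }\D_z,
\end{equation}
and if on $\D_\ext$ we have $|\partial^jf|\lesssim \mathsf m\,t^{-j}$ in the smooth case and $|Z^If|\lesssim \mathsf m$ in the rough case. For fields and errors we use the classes
\[
\cU^{k,b}=\cO(t^{-\alpha}\epsilon^ky^b),\qquad \cE^{k,b}=\cO(t^{-5\alpha}\epsilon^ky^b).
\]
A subscript $z$ on a class means that \eqref{eq:symbol} holds for this $z$ on all of $\M$, with $R$ replaced by $R_z$ everywhere. A function of one variable belongs to $\cS^k$ if $|(\tau\partial_\tau)^if|\lesssim\tau^{k(\nu-1)}$ for all $i$.
\end{definition}

For example, $\cU^{0,-1}=\cO(t^\alpha/R)$, $\cU^{1,0}=\cO(t^{\alpha-1})$ and $\cU^{2,1}=\cO(t^{\alpha-2}R)$. We use the following immediate rules without comment. The first two hold for $\cE$ as well.
\begin{itemize}
\item $\cU^{k,b}$ decreases with $k$ and increases with $b$. For $c\geq0$ we have $\cU^{k+c,b+c}\subset\cU^{k,b}$, with equality where $R\sim t$.
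\item For $b\le0$ we have $\cU_z^{k,b}\subset\cU^{k,b}$. On $\D_{z'}$ with $z'\neq z$ we have $\cU^{k,b}_z\subset\cU^{k-b,0}$.
\item A product of five functions from the classes $\cU^{k_i,b_i}$ lies in $\cE^{\sum k_i,\sum b_i}$.
\item On $\D_z$, $\Delta_{x_z}$ maps $\cU^{k,b}$ to $\cE^{k,b-2}$, and $\partial_{t_z}^2$ maps it to $\cE^{k+2,b}$.
\end{itemize}

\subsection{Solitons and their tails}

The parameters of a soliton are functions
\begin{equation}\label{eq:param}
q_z\in\tau^\alpha(c_z+\cS^{1/3}),\qquad \zeta_z\in\tau^\nu\cS^0,
\end{equation}
with values in $\R$ and $\R^3$, evaluated at $\tau=t_z$. The soliton of width $\mu_z=q_z^2$ is
\[
W_z=W_z[q_z,\zeta_z]=\frac{q_z}{(|x_z-\zeta_z|^2+q_z^4/3)^{1/2}}=\sigma_z\mu_z^{-1/2}W\Big(\frac{x_z-\zeta_z}{\mu_z}\Big)\in\cU_z^{0,-1}.
\]
It satisfies $P[W_z]=-\partial_{t_z}^2W_z$. The square of the denominator is comparable to $R_z^2$. It differs from $R_z^2$ by $\cO_z(t^\nu R)$, and by $\cO_z(t^{2\nu})$ if $\zeta_z=0$. Hence, for $p\in\tau^\alpha\cS^m$ with $m\ge1/3$,
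\begin{equation}\label{eq:Wexp}
W_z[q,0]-\frac{q}{R_z}\in\cU_z^{0,-3},\qquad W_z[q+p,\zeta]-W_z[q,\zeta]-\frac p{R_z}\in\cU_z^{m,-2}.
\end{equation}
The Coulomb field $p/R_z$ is completed to an almost free wave by adding
\[
\cT_zp=\frac{p(t_z+R_z)-p(t_z)}{R_z}=\int_0^1\dot p(t_z+\vartheta R_z)\dd\vartheta .
\]

\begin{lemma}[Tails]\label{lem:tail}
Let $p\in\tau^\alpha\cS^m$. Then $\cT_zp\in\cU_z^{m+1,0}$ and
\begin{align}
\Box\cT_zp-\partial_{t_z}^2(p/R_z)&\in\cE_z^{m+2,-3},\label{eq:T1}\\
\cT_zp-\dot p&\in\cU^{m+2,1}\quad\text{on }\D_z,\label{eq:T2}\\
p/R_z+\cT_zp-p(t_z+r_z)/r_z&\in\cU^{m+3,0}\quad\text{on }\D_{z'},\ z'\ne z.\label{eq:T3}
\end{align}
\end{lemma}

\begin{proof}
The first claim and \eqref{eq:T2} follow from the integral formula, and \eqref{eq:T3} from $R_z-r_z\in\cO(t\epsilon^2)$ on $\D_{z'}$. For \eqref{eq:T1} we work in the rest frame. Since $p(t+r)/r$ is a free wave, $g(t,r)=(p(t+r)-p(t))/r$ solves $-g_{tt}+g_{rr}+2g_r/r=\ddot p/r$. As $\cT p=g(t,R)$,
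\[
\Box\cT p=\ddot p/R-2R_tg_{tr}+(|\nabla R|^2-1-R_t^2)g_{rr}+(\Box R-2/R)g_r .
\]
The functions $tR_t/R$, $|\nabla R|^2-1$ and $R\Box R-2$ lie in $\cO_z(y^{-2})$. So both $\Box\cT p$ and $\partial_t^2(p/R)$ equal $\ddot p/R$ modulo $\cO_z(t^{\alpha-2}\epsilon^my^{-2}/R)=\cE_z^{m+2,-3}$.
\end{proof}

\section{Model operators}\label{sec:model}

Let $L=\Delta+5W^4$ and $\Lambda W=\frac12W+x\cdot\nabla W$. The following facts are classical; see \cite{BE91} and \cite[Section 5]{DM08}.
\begin{itemize}
\item[(S1)] The kernel of $L$ in $\dot H^1(\R^3)$ is spanned by $\Lambda W$ and the $\partial_iW$.
\item[(S2)] There are $\kappa>0$ and a Schwartz function $Y$ with $\|Y\|_{L^2}=1$ and $LY=\kappa^2Y$, such that $L\le0$ on the orthogonal complement of $Y$ in $L^2$.
\end{itemize}
We also use the interior estimate for Poisson's equation,
\begin{equation}\label{eq:poisson}
|\nabla u(x)|\lesssim\rho^{-1}\sup_{B(x,\rho)}|u|+\rho\sup_{B(x,\rho)}|\Delta u|.
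\end{equation}

\subsection{Compact regions}

A symbol of order $b$ on $\R^3$ is a function with $|\nabla^jg|\lesssim\jp{x}^{b-j}$ for all $j$.

\begin{lemma}\label{lem:inner}
There is a continuous linear map $g\mapsto v$ from symbols of order $-5/3$ with $\int g\nabla W=0$ to symbols of order $1/3$, such that $Lv=g$.
\end{lemma}

\begin{proof}
The function
\[
v_1(x)=c-\frac1{4\pi}\int\Big(\frac1{|x-x'|}-\frac1{|x'|}\Big)g(x')\dd x'
\]
satisfies $\Delta v_1=g$ and $|\nabla v_1|\lesssim\jp x^{-2/3}$, hence $|v_1|\lesssim\jp x^{1/3}$. Since $\int5W^4\Lambda W=-\int\Delta\Lambda W=-2\pi$, we can choose the constant $c$ so that $\int W^4v_1\Lambda W=0$. Moreover $\int5W^4v_1\nabla W=-\int v_1\Delta\nabla W=-\int g\nabla W=0$.

The operator $L:\dot H^1\to\dot H^{-1}$ is symmetric and is a compact perturbation of $\Delta$, and $W^4v_1\in L^{6/5}$. By (S1) there is a unique $v_2\in\dot H^1$ orthogonal to the kernel with $Lv_2=-5W^4v_1$. It is bounded, because $v_2,\Delta v_2\in L^6$. Then $v=v_1+v_2$ solves $Lv=g$. Its derivatives are estimated inductively by \eqref{eq:poisson} with $\rho=\jp x/2$.
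\end{proof}

\subsection{Self similar region}

The advanced and retarded inverses of $-\Box$ are
\[
G^\pm f(t,x)=\int_{\R^3}\frac{f(t\pm|x-x'|,x')}{4\pi|x-x'|}\dd x' .
\]
We extend functions on $\M$ by zero. This commutes with the fields $Z$.

\begin{lemma}\label{lem:outer}
Let $a>-1$ not be an integer and let $f\in\cO(t^{a-2/3}R^{-4/3})$. There is $w\in\cO(t^a)$ with $\Box w=-f$ and
\begin{equation}\label{eq:trace}
w-w_z(t_z)\in\cO(t^{a-2/3}R^{2/3})\quad\text{on }\D_z,\qquad\text{where }w_z=w|_{x_z=0}.
\end{equation}
\end{lemma}

\begin{proof}
We cut $f$ off to small times and treat the pieces $\chi_zf$ and $\chi_\ext f$ separately. Note that \eqref{eq:trace} holds on any $\D_z$ on which $|\partial^jw|\lesssim t^{a-j}$ for all $j$.

\emph{Step 1: the piece $\chi_zf$.} In the rest frame, decompose it smoothly as $\sum f_\ell$, where $\ell\le1$ is dyadic and $f_\ell$ is supported in $\ell/2\le t\le2\ell$. The function $u_\ell=G^+f_\ell$ vanishes for $t\ge2\ell$. Put $\rho(x)=|x|+\ell^\nu$. Time derivatives commute with $G^+$, so $|\partial_t^iu_\ell|\lesssim\ell^{a-i}$. For $|x|\lesssim\ell$,
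\[
|\partial_t^i\nabla u_\ell|\lesssim\ell^{a-2/3-i}\int\frac{\rho(x')^{-4/3}}{|x-x'|^2}\dd x'\lesssim\ell^{a-2/3-i}\rho(x)^{-1/3}.
\]
Now apply \eqref{eq:poisson} inductively to derivatives of $\Delta u_\ell=\partial_t^2u_\ell-f_\ell$. With radius $\rho/2$ we get
\begin{equation}\label{eq:ul}
|\partial_t^i\nabla^{1+j}u_\ell|\lesssim\ell^{a-2/3-i}\rho^{-1/3-j}.
\end{equation}
For $t\le\ell/2$ we may use radius $\ell$, and get $|\partial^ju_\ell|\lesssim\ell^{a-j}$.

Let $\pi_\ell$ be the Taylor polynomial of $u_\ell$ at the origin of degree $n=\lfloor a\rfloor$, with $\pi_\ell=0$ if $n=-1$. Then $\Box\pi_\ell=0$. On $\M$ we have
\[
|\partial^j(u_\ell-\pi_\ell)|\lesssim\ell^a(t/\ell)^{n+1}t^{-j}\quad(\ell\ge2t),\qquad|\partial^j\pi_\ell|\lesssim\ell^a(t/\ell)^nt^{-j}\quad(\ell<2t).
\]
Since $n<a<n+1$, both bounds sum over $\ell$ to $t^{a-j}$. The only other terms in $w=\sum(u_\ell-\pi_\ell)$ are the $u_\ell$ with $t/2<\ell<2t$. By \eqref{eq:ul} these obey the bounds of $\cO_z(t^a)$ and \eqref{eq:trace}.

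\emph{Step 2: the piece $\chi_\ext f$, smooth case.} Decompose in the same way. At a point of $\M$, $G^+$ only uses values in $\M$. So we may put all derivatives on $f_\ell$, and $|\partial^ju_\ell|\lesssim\ell^{a-j}$ on $\overline\M$. We conclude as in Step 1.

\emph{Step 3: the piece $\chi_\ext f$, rough case.} Take $w=G^-(\chi_\ext f)$. The part of a sphere of radius $t-t'$ inside a ball of radius $t'$ has area at most $4\pi\min(t',t-t')^2$. Commuting with $Z^I$ therefore gives
\[
|Z^Iw|\lesssim\int_0^t t'^{\,a-2}\,\frac{\min(t',t-t')^2}{t-t'}\dd t'\lesssim t^a. \qedhere
\]
\end{proof}

The next lemma converts regularity along $\Cone$ into transversal regularity. Let $\varrho=1-r/t$ and $\theta\ge0$. Let $\cX^{j,\theta}$ be the algebra of smooth functions on $\D_\ext$ with
\[
|\partial^iZ^I\psi|\lesssim t^{-i}\varrho^{-(i-\theta)_+}\qquad\text{for }i\le j\text{ and all }I .
\]
If $j-1<\theta<j$, such functions are $C^\theta$ up to $\Cone$.

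\begin{lemma}\label{lem:cone}
Let $\theta<a+1$. If $\psi\in t^a\cX^{j,\theta}$ and $\Box\psi\in t^{a-2}\cX^{j,\theta}$, then $\psi\in t^a\cX^{j+1,\theta}$.
\end{lemma}

\begin{proof}
Each $Z^I\psi$ satisfies the same hypotheses, and there is nothing to prove away from $\Cone$. Near $\Cone$ use $\mathring u=(t-r)/2$ and $\mathring v=(t+r)/2$. There $t\partial_{\mathring u}$ and the $Z$ span the fields $t\partial$, so it suffices to estimate $g=\partial_{\mathring u}^{j+1}(r\psi)$. With $n=(j+1-\theta)_+$,
\[
\partial_{\mathring v}g=\partial_{\mathring u}^j\big(r^{-1}\Delta_{\mathbb S^2}\psi-r\Box\psi\big)=O(\mathring u^{-n}\mathring v^{a-1-j+n}).
\]
Integrate from $\mathring v=C\mathring u$, with $C$ large, where $g=O(\mathring u^{a-j})$. Since $a-j+n>0$, we get $g=O(t^{a-j}\varrho^{-n})$.
\end{proof}

\subsection{The equation for the scales}

\begin{lemma}\label{lem:delay}
For all but countably many $k$ the following holds. Given $g_z\in\tau^{\alpha-1}\cS^k$, $z\in A$, there are $p_z\in\tau^\alpha\cS^k$ with
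\begin{equation}\label{eq:delay}
(\mathfrak Dp)_z(\tau):=\dot p_z(\tau)+\sum_{z'\ne z}\frac{p_{z'}(e^{d_{zz'}}\tau)}{\tau\sinh d_{zz'}}=g_z(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak M(\beta)$ be the matrix with diagonal entries $\beta$ and off-diagonal entries $e^{\beta d_{zz'}}/\sinh d_{zz'}$. It is entire and equals $\beta\,\mathrm{Id}+O(1)$ in vertical strips, so it is singular only at countably many points. Suppose none of them has real part $\beta_0=\alpha+k(\nu-1)$.

Cut $g$ off to small $\tau$ and write $p=\tau^{\beta_0}\tilde p(\log\tau)$, $g=\tau^{\beta_0-1}\tilde g(\log\tau)$. Then $\mathfrak D$ becomes the Fourier multiplier $\mathfrak M(\beta_0+i\,\cdot\,)$. Its inverse lies in $H^1(\R)$, so it is the Fourier transform of an integrable kernel $K$. All derivatives of $\tilde p=K*\tilde g$ are bounded.
\end{proof}

\section{Approximate solution}\label{sec:approx}

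\begin{definition}
An \emph{approximate solution} is a function $\phi\in\cU^{0,-1}$, together with parameters \eqref{eq:param}, such that
\begin{equation}\label{eq:adapted}
\phi-W_z[q_z,\zeta_z]\in\cU^{2,1}\quad\text{on each }\D_z .
\end{equation}
\end{definition}

\begin{prop}\label{prop:approx}
For admissible $(A,c,h)$ there is an approximate solution $\phi_A$ with $P[\phi_A]\in\cO(t^a)$ for every $a$. As $\tau\to0$, $\zeta_z/q_z^2$ tends to the vector $\xi_z$ in \eqref{eq:xi}.
\end{prop}

The obstruction in Lemma~\ref{lem:inner} is measured by
\[
\Pi_zf(\tau)=\int_{t_z=\tau}\chi_zf\,\nabla_{x_z}W_z\dd x_z .
\]
For $b<-1$, $\Pi_z$ maps $\cE^{k,b}$ to $\tau^{-\nu}\cS^k=\tau^{\nu-2}\cS^{k-2}$.

\subsection{Admissibility and first iteration}

Write $\fg(d)=e^{\alpha d}/\sinh d$. By \eqref{eq:rapidity}, for $h=0$ condition \eqref{eq:adm} reads $\alpha c_z+\sum_{z'\neq z}\fg(d_{zz'})c_{z'}=0$.

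\begin{lemma}\label{lem:data}
Let $\nu>1$.

a) For any $A$ and $c$ there is a radiation $h$ such that $(A,c,h)$ is admissible and all $F_z=0$.

b) There is an admissible $(A,c,0)$ with $|A|=4$ and $c_z=\pm1$.
\end{lemma}

\begin{proof}
a) We use the Poisson transform of hyperbolic space (cf.\ \cite{Hel84}). For $g\in C^\infty(\mathbb S^2)$ let
\[
h_g=\int_{\mathbb S^2}K_n\,g(n)\dd n,\qquad K_n=(t^2-r^2)^\alpha(t-x\cdot n)^{-\alpha-1}.
\]
The kernel is the Kelvin transform of a plane wave, so $\Box h_g=0$. Also
\[
|h_g|\lesssim h_1=\frac{2\pi}{\alpha r}\big((t+r)^\alpha-(t-r)^\alpha\big)\lesssim t^{\alpha-1}.
\]
Each $Z$ maps the family $\{h_g\}$ to itself. This is clear for scaling and rotations. For boosts, integrate by parts using $(t\partial_i+x_i\partial_t)K_n=((\alpha+1)n_i-\nabla_i^{\mathbb S^2})K_n$. So $h_g$ is a radiation.

It suffices to show that the values and $x$-gradients of $h_g$ at the points $(1,z)$ can be prescribed, since by homogeneity they determine the $1$-jets along the lines $\{x_z=0\}$. If they cannot, there is a nontrivial relation $\sum_z(a_z+b_z\cdot\nabla_x)K_n(1,z)=0$ for all $n$. It has the form
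\[
\sum_zl_z(n)(1-z\cdot n)^{-\alpha-2}=0,
\]
where $l_z$ is affine and vanishes identically only if $a_z=b_z=0$.

Take a plane through the origin on which the $z$ have distinct projections. Parametrise its unit circle by $n=(1-\vartheta^2,2\vartheta)/(1+\vartheta^2)$. The relation becomes $\sum_z\tilde l_z(\vartheta)Q_z(\vartheta)^{-\alpha-2}=0$, with the polynomials
\[
\tilde l_z=(1+\vartheta^2)l_z,\qquad Q_z=(1+z_1)\vartheta^2-2z_2\vartheta+1-z_1 .
\]
The roots of the $Q_z$ are nonreal, simple and pairwise distinct. Continue the relation analytically towards a root of $Q_z$. The other terms stay bounded, so $\tilde l_z$ vanishes there to order greater than $2$. As its degree is at most $2$, it is zero. Such planes are dense, so every $l_z$ vanishes, a contradiction.

b) Fix $0<v<1$. Let $A=\{v(\pm\cos\vartheta,\pm\sin\vartheta,0)\}$, and let $c_z$ be the sign of the second coordinate of $z$. By symmetry, \eqref{eq:adm} is the single equation
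\[
\alpha+\fg(d_1)-\fg(d_2)-\fg(d_3)=0 .
\]
Here $d_1,d_2,d_3$ are the rapidities between points that differ in the first coordinate, in the second, and in both. The left side tends to $-\infty$ as $\vartheta\to0$ and to $+\infty$ as $\vartheta\to\pi/2$, so it has a zero.
\end{proof}

\begin{remark}[Three solitons, and one]\label{rem:three}
The configuration of \cite[Lemma 5.2]{Kad26} is $A=\{0,(\pm\tanh d,0,0)\}$, with $h=0$, outer charges $1$ and $c_0=-2\fg(d)/\alpha$. It is admissible when
\[
\Phi(d):=\alpha+\fg(2d)-\frac2\alpha\fg(d)^2=\alpha-\frac{4-\alpha\tanh d}{2\alpha}\fg(d)^2=0 .
\]
For $\nu>8$ there is a zero, since $\Phi(0+)=-\infty$ and $\Phi=\alpha$ where $\alpha\tanh d=4$. At the outer solitons the outward component of $F_z$ is $c_0\fg'(d)+\fg'(2d)=\Phi'(d)/2$. At any zero,
\[
\tfrac12\Phi'(d)=\alpha\coth d-\alpha^2+e^{2\alpha d}/\sinh^22d>0,
\]
because $\alpha\sinh2d\le2\sinh\alpha d<e^{\alpha d}$. So Theorem~\ref{thm:adm} gives smooth solutions for these data, and the outer $\xi_z$ are not zero.

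For even $\nu$ one may take $A=\{0\}$ and the polynomial $h=c_0((t-r)^\alpha-(t+r)^\alpha)/(2r)$. This gives a smooth solution with $\xi_0=0$.
\end{remark}

\begin{lemma}\label{lem:first}
Let $(A,c,h)$ be admissible, $q_z=c_z\tau^\alpha$ and $\zeta_z=0$. Then $\phi_0=h+\sum_z(W_z+\cT_zq_z)$ is an approximate solution, $P[\phi_0]\in\cE^{2,-3}$, and
\begin{equation}\label{eq:force}
\Pi_zP[\phi_0]\in\tau^{\nu-2}(-4\pi c_zF_z+\cS^1).
\end{equation}
\end{lemma}

\begin{proof}
On $\D_z$, \eqref{eq:Wexp} and \eqref{eq:T3} give $\phi_0-W_z\in\cT_zq_z+e_z+\cU^{3,0}$. By \eqref{eq:adm}, $e_z=-\dot q_z$ on $\{x_z=0\}$. Taylor expansion of $e_z$ gives
\[
\phi_0-W_z\in(\cT_zq_z-\dot q_z)+t_z^{\alpha-2}F_z\cdot x_z+\cU^{3,2}.
\]
The first term is radial in $x_z$, and \eqref{eq:T2} yields \eqref{eq:adapted}. Next,
\[
P[\phi_0]=\sum_z\big(\Box\cT_zq_z-\partial_{t_z}^2W_z\big)+\Big(\phi_0^5-\sum_zW_z^5\Big).
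\]
By \eqref{eq:Wexp} and \eqref{eq:T1}, the $z$-th term of the first sum lies in $\cE_z^{2,-3}$, and it is radial in $x_z$. The last bracket lies in $\cE^{5,0}$ on $\D_\ext$, and in $5W_z^4(\phi_0-W_z)+\cE^{4,-1}$ on $\D_z$. So $P[\phi_0]\in\cE^{2,-3}$. On $\D_z$ it equals $5W_z^4t_z^{\alpha-2}F_z\cdot x_z$ modulo radial functions and $\cE^{3,-2}$. Now \eqref{eq:force} follows from $\int(F_z\cdot x_z)\nabla(W_z^5)=-F_z\int W_z^5=-4\pi q_zF_z$.
\end{proof}

\subsection{Position modulation}

\begin{lemma}\label{lem:position}
Let $\phi$ be an approximate solution with $f=P[\phi]\in\cE^{k,-5/3}$, $k\ge2$. Define $\eta_z\in\tau^\nu\cS^{k-2}$ by integrating $M\ddot\eta_z=-\Pi_zf$ twice from $\tau=0$. There is an approximate solution $\tilde\phi\in\phi+\cU^{k-2,-1}$ with parameters $(q,\zeta+\eta)$ and $P[\tilde\phi]\in\cE^{k+1/3,-4/3}$.
\end{lemma}

\begin{proof}
Where $R\sim t$ the two error classes coincide. We change $\phi$ only on the supports of the $\chi_z$, so we work on one $\D_z$, in its rest frame. Let $W_z'=W_z[q,\zeta+\eta]$, and let $\Pi_z'$ be the corresponding projection.

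\emph{Step 1: translation.} Put $\phi'(t,x)=\phi(t,x-\chi_z\eta(t))$. Since $\chi_z\eta\in\cO(t^\nu)$, this substitution preserves our classes. Also $\phi'-\phi\in\cU^{k-2,-2}$. The substitution takes $W_z$ to $W'_z$ up to a term of class $\cU^{k-2,-2}$ supported in $r\geq\delta t$, so $\phi'-W_z'\in\cU^{2,1}$.

Let $f'=P[\phi']$. For $r\geq\delta t/2$ we have $f'-f\in\cE^{k-2,-4}=\cE^{k,-2}$. For $r\le\delta t$,
\[
f'(t,x)=(f+B\phi)(t,x-\eta),\qquad B=\ddot\eta\cdot\nabla+2\dot\eta\cdot\nabla\partial_t-(\dot\eta\cdot\nabla)^2 .
\]
The operator $B$ maps $\cU^{j,b}$ to $\cE^{j+k,b-1}$. Hence $f'\in\cE^{k,-5/3}$, and $B(\phi-W_z)\in\cE^{k+2,0}$ by \eqref{eq:adapted}. It follows that
\begin{equation}\label{eq:diff}
(\chi_zf')(t,x)-(\chi_zf+BW_z)(t,x-\eta)
\end{equation}
obeys the bounds of $\cE_z^{k+1/3,-4/3}$ for all $x\in\R^3$. Indeed, for $r\le\delta t/2$ it is the translate of $B(\phi-W_z)$, and elsewhere $\epsilon y\gtrsim1$.

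We claim that $\int_{\R^3}BW_z\nabla W_z=M\ddot\eta$. First, $\int\partial_iW_z\partial_jW_z=M\delta_{ij}$ at all times. Second, $\int\partial_i\partial_tW_z\,\partial_jW_z$ is symmetric in $i,j$, so it is half the time derivative of this constant. The third term of $B$ contributes nothing by parity. Thus the second term in \eqref{eq:diff} pairs with $\nabla W_z'$ to give $\Pi_zf+M\ddot\eta=0$, and
\begin{equation}\label{eq:smallproj}
\Pi_z'f'\in\tau^{-\nu}\cS^{k+1/3}.
\end{equation}

\emph{Step 2: elliptic correction.} In the variable $X=(x-\zeta-\eta)/\mu$ we have $\Delta+5W_z'^4=\mu^{-2}L$. Our classes consist of symbols in $X$ whose bounds are stable under $t\partial_t|_X$. By \eqref{eq:smallproj}, we can make $\chi_zf'$ orthogonal to $\nabla W_z'$ by subtracting a combination of the $\partial_i(W_z'^5)$ that lies in $\cE^{k+1/3,-6}$. Lemma~\ref{lem:inner}, applied at each time, then gives $v\in\cU^{k,1/3}\subset\cU^{2,1}$ with
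\[
(\Delta+5W_z'^4)v-\chi_zf'\in\cE^{k+1/3,-6}.
\]
Put $\tilde\phi=\phi'-\chi_zv$. Modulo $\cE^{k+1/3,-6}$,
\[
P[\tilde\phi]=(1-\chi_z^2)f'-[\Delta,\chi_z]v+\partial_t^2(\chi_zv)+\big(\tilde\phi^5-\phi'^5+5W_z'^4\chi_zv\big).
\]
The first two terms lie in $\cE^{k,-5/3}$ and are supported where $R\sim t$. The third lies in $\cE^{k+2,1/3}$ and the fourth in $\cE^{k+2,-5/3}$. All four therefore lie in $\cE^{k+1/3,-4/3}$.
\end{proof}

\subsection{Scale modulation}

\begin{lemma}\label{lem:scale}
For all but countably many $k\geq2$ the following holds. If $\phi$ is an approximate solution with $P[\phi]\in\cE^{k,-4/3}$, there is an approximate solution $\tilde\phi\in\phi+\cU^{k-5/3,-1}$ with the same $\zeta$ and with $P[\tilde\phi]\in\cE^{k,-5/3}$.
\end{lemma}

\begin{proof}
Put $m=k-5/3$ and define $a$ by $t^a=t^{\alpha-1}\epsilon^m$. Then $a>-1/2$ and $\cE^{k,-4/3}=\cO(t^{a-2/3}R^{-4/3})$. Lemma~\ref{lem:outer} gives $w\in\cU^{m+1,0}$ with $\Box w=-P[\phi]$ and $w-w_z\in\cU^{k,2/3}$ on $\D_z$. Lemma~\ref{lem:delay} gives $p_z\in\tau^\alpha\cS^m$ with $(\mathfrak Dp)_z=-w_z$. Set
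\[
\tilde W_z=W_z[q_z+p_z,\zeta_z],\qquad\tilde\phi=\phi+w+\sum_z(\tilde W_z-W_z+\cT_zp_z).
\]
On $\D_z$, use \eqref{eq:T2} for the $z$-th term of the sum. For the other terms use \eqref{eq:Wexp}, \eqref{eq:T3}, and Taylor expansion at $x_z=0$ with \eqref{eq:rapidity}. This gives
\begin{equation}\label{eq:cancel}
(\tilde\phi-\tilde W_z)-(\phi-W_z)\in w+(\mathfrak Dp)_z+\cU^{m+2,1}\subset\cU^{k,2/3}.
\end{equation}
So $\tilde\phi$ satisfies \eqref{eq:adapted}. Its error is
\[
P[\tilde\phi]=\sum_z\big(\Box\cT_zp_z-\partial_{t_z}^2(\tilde W_z-W_z)\big)+\Big(\tilde\phi^5-\phi^5-\sum_z(\tilde W_z^5-W_z^5)\Big).
\]
The first sum lies in $\cE^{m+2,-2}$ by \eqref{eq:Wexp} and \eqref{eq:T1}. The last bracket lies in $\cE^{m+5,0}$ on $\D_\ext$, and so do its terms with $z'\neq z$ on $\D_z$. Finally, write $\phi^5-W_z^5$ as $\phi-W_z$ times a quartic in $\phi$ and $W_z$. Then \eqref{eq:adapted} and \eqref{eq:cancel} show that
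\[
(\tilde\phi^5-\tilde W_z^5)-(\phi^5-W_z^5)\in\cE^{k,-10/3}+\cE^{m+2,-3}\quad\text{on }\D_z .
\]
All these classes are contained in $\cE^{k,-5/3}$.
\end{proof}

\subsection{Induction}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Start from $\phi_0$ and $k_0=2$. Apply Lemmas~\ref{lem:position} and~\ref{lem:scale} in turn, lowering the order slightly in between to avoid the exceptional values. We obtain approximate solutions $\phi_n$ with
\[
P[\phi_n]\in\cE^{k_n,-5/3},\qquad k_{n+1}\ge k_n+\tfrac14,\qquad u_n:=\phi_{n+1}-\phi_n\in\cU^{k_n-2,-1}.
\]
By \eqref{eq:force}, the first translation is $(c_z^2\xi_z+o(1))\tau^\nu$. The later ones are $o(\tau^\nu)$.

For large $n$, the functions $u_n$, $\Box u_n$ and $\partial_tu_n$ lie in $\cO(t^{a_n})$ for some increasing sequence $a_n\to\infty$. For $\Box u_n$ this follows from the bounds on $P[\phi_n]$ and $P[\phi_{n+1}]$. For $\partial_tu_n$ near $\Cone$ in the rough case it follows from Lemma~\ref{lem:cone} with $j=0$ and $\theta=1$. Hence $\chi(t/T_n)u_n$ and $\Box(\chi(t/T_n)u_n)$ tend to zero in $\cO(t^{a_n-3})$ as $T_n\to0$.

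As in Borel's lemma, choose $T_n$ so that their first $n$ seminorms in this class are at most $2^{-n}$, and put
\[
\phi_A=\phi_{n_0}+\sum_{n\ge n_0}\chi(t/T_n)u_n .
\]
For $n\geq n_0$, both $\phi_A-\phi_n$ and $\Box(\phi_A-\phi_n)$ lie in $\cO(t^{a_n-3})$. So $P[\phi_A]\in\cO(t^a)$ for all $a$. If $n_0$ is large, $\phi_A$ satisfies \eqref{eq:adapted} with the parameters of $\phi_{n_0}$.
\end{proof}

\section{Linear estimate}\label{sec:linear}

Let $V=5\phi_A^4$ and $\cL=\Box+V$. We use only one consequence of $\phi_A\in\cU^{0,-1}$ and \eqref{eq:adapted}:
\begin{equation}\label{eq:V}
V=\sum_z5W_z^4+O(t^{-2})\quad\text{on }\M .
\end{equation}
This does not involve $\delta$, so in this section we are free to decrease $\delta$.

As time function we take
\[
s=\min_zt_z,\qquad\Omega_T=\M\cap\{s<T\}.
\]
It is Lipschitz, increases along future causal directions, equals $t_z$ on $\D_z$, and is comparable to $t$ on $\M$. Let $N\geq0$ be any smooth nonincreasing function on $(0,1]$ with $N(0+)=\infty$ and $|\tau N'|\le1$. Put
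\begin{equation}\label{eq:omega}
\omega(\tau)=\exp\Big(-\int_\tau^1N(\tau')\frac{\dd\tau'}{\tau'}\Big),\qquad\varpi(\tau)=\tau\omega(\tau)^2 .
\end{equation}
The weight $\omega$ vanishes to infinite order at $0$. Since $N\lesssim|\log\tau|$ near $0$,
\begin{equation}\label{eq:varpi}
\varpi'=(2N+1)\omega^2,\qquad\varpi/\tau+\tau^{\nu-1}\varpi'+\tau^\nu|\varpi''|\lesssim\omega^2 .
\end{equation}
On $\M$ these functions are evaluated at $s$.

\begin{prop}\label{prop:linear}
For small $T$ there is a linear map $\mathfrak S:\omega L^\infty(\Omega_T)\to s^{-4\nu}\omega L^\infty(\Omega_T)$, bounded uniformly in $T$, such that $u=\mathfrak Sf$ satisfies $u=G^-(Vu-f)$. In particular $\cL u=f$.
\end{prop}

We write $[v]=(R/t)|\partial v|+|v|/t$.

\subsection{Energy estimate for one soliton}

\begin{lemma}\label{lem:one}
If $\delta$ and then $T$ are small enough, every smooth $v$ with compact support in $\{r_z\le2\delta t_z,\ 0<t_z<T\}$ satisfies
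\[
N(T)\,\|\omega[v]\|_{L^2(\Omega_T)}^2\lesssim\|\omega t(\Box+5W_z^4)v\|_{L^2(\Omega_T)}^2 .
\]
\end{lemma}

\begin{proof}
We work in the rest frame, with $U=5W_z^4$ and $f=(\Box+U)v$. Norms and inner products are those of $L^2(\R^3)$ at a fixed time, and constants $C$ do not depend on $\delta$. Put
\[
Y_t=\mu^{-3/2}Y\Big(\frac{x-\zeta}\mu\Big),\qquad\kappa_t=\frac\kappa\mu,\qquad Q(v,v')=\int\nabla v\cdot\nabla v'-Uvv' .
\]
By (S2), $Q_+(v)=Q(v,v)+2\kappa_t^2\langle v,Y_t\rangle^2$ is the quadratic form of the operator $|\Delta+U|$. Together with Sobolev's inequality, this gives
\[
|Q(v,v')|^2\le Q_+(v)Q_+(v'),\qquad\kappa_t^2\langle v,Y_t\rangle^2\le Q_+(v)\le C\|\nabla v\|^2 .
\]
Our energy is
\[
E=\|\partial_tv\|^2+Q_+(v)+(\delta t)^{-2}\|v\|^2 .
\]

\emph{Step 1: the weighted gradient.} Let $\rho=R/t$. On the support of $v$ we have $\rho\le3\delta$, $|\nabla\rho|\le1/t$ and $U\rho^2\le Ct^{-2}$. Put $I=\|\rho\nabla v\|$ and $J=\|v\|/t\le\delta E^{1/2}$. Then $\|\nabla(\rho^2v)\|\le C\delta(I+J)$, so
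\[
I^2=Q(v,\rho^2v)-2\int\rho v\,\nabla\rho\cdot\nabla v+\int U\rho^2v^2\le C\delta E^{1/2}(I+J)+2IJ+CJ^2 .
\]
Therefore
\begin{equation}\label{eq:IJ}
I+J\le C\delta E^{1/2},\qquad\|[v]\|^2\le CE .
\end{equation}

\emph{Step 2: the energy identity.} Let $\beta=\dot\mu/\mu=O(1/t)$ and $\mathbf b=\dot\zeta+\beta(x-\zeta)$. Then
\[
(\partial_t+\mathbf b\cdot\nabla)U=-2\beta U,\qquad\partial_i\mathbf b_j=\beta\delta_{ij},\qquad|\mathbf b|+t|\partial_t\mathbf b|\le C\rho .
\]
Using $\partial_t^2v=\Delta v+Uv-f$ and integrating by parts, we find
\begin{multline*}
\frac{\dd}{\dd t}\Big(\|\partial_tv\|^2+Q(v,v)+2\langle\partial_tv,\mathbf b\cdot\nabla v\rangle\Big)\\
=\beta Q(v,v)-3\beta\|\partial_tv\|^2+2\langle\partial_tv,\partial_t\mathbf b\cdot\nabla v\rangle-2\langle f,\partial_tv+\mathbf b\cdot\nabla v\rangle .
\end{multline*}
On the right, the potential and the unweighted gradient occur only through $Q(v,v)$, and $|Q(v,v)|\le E$. Let $H$ be the quantity differentiated on the left plus $(\delta t)^{-2}\|v\|^2$. By \eqref{eq:IJ},
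\begin{equation}\label{eq:Hdot}
|\dot H|\le C_\delta\,t^{-1}(E+t^2\|f\|^2).
\end{equation}

\emph{Step 3: the unstable mode.} Let $a_0=\langle v,Y_t\rangle$ and $a_1=\langle\partial_tv,Y_t\rangle$. We have $|a_0|\le Ct^\nu E^{1/2}$, $|a_1|\le E^{1/2}$ and $\|\partial_tY_t\|\le C/t$. Hence
\begin{align*}
\frac{\dd}{\dd t}(a_0a_1)&=a_1^2+\kappa_t^2a_0^2+a_1\langle v,\partial_tY_t\rangle+a_0\langle\partial_tv,\partial_tY_t\rangle-a_0\langle f,Y_t\rangle\\
&\ge\kappa_t^2a_0^2-C\delta E-C\epsilon(E+t^2\|f\|^2).
\end{align*}
Now $E=H+2\kappa_t^2a_0^2-2\langle\partial_tv,\mathbf b\cdot\nabla v\rangle$, and the last term is at most $C\delta E$ by \eqref{eq:IJ}. Fixing $\delta$ small, we obtain
\[
\tfrac12E\le H+2\frac{\dd}{\dd t}(a_0a_1)+C\epsilon(E+t^2\|f\|^2).
\]
Multiply by $\varpi'$ and integrate by parts in time. By \eqref{eq:Hdot}, \eqref{eq:varpi} and $|a_0a_1|\le Ct^\nu E$,
\[
\int N\omega^2E\dd t\lesssim\int\omega^2(E+t^2\|f\|^2)\dd t .
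\]
For small $T$ the first term on the right is absorbed, since $N\ge N(T)$. Now use \eqref{eq:IJ}.
\end{proof}

\subsection{$L^2$ estimate}

\begin{lemma}\label{lem:carleman}
For small $T$ and all $v\in C_c^\infty(\{s<T\}\setminus\{0\})$, we have $\|\omega v\|_{L^2(\Omega_T)}\le\|\omega\cL v\|_{L^2(\Omega_T)}$.
\end{lemma}

Here $\{s<T\}$ is a subset of $\R^{3+1}$, so $v$ need not vanish on $\Cone$.

\begin{proof}
For $v_0=\chi_\ext v$ consider the current $\mathbf J=(e,-\partial_tv_0\nabla v_0)$, where $e=\frac12(|\partial v_0|^2+t^{-2}v_0^2)$. It satisfies
\[
|\operatorname{div}\mathbf J|\lesssim t^{-1}(e+t^2|\Box v_0|^2),\qquad\dd t_z(\mathbf J)\ge\gamma_z(1-|z|)e .
\]
Thus $\dd s(\mathbf J)\gtrsim e$ almost everywhere. The outward flux of $\mathbf J$ through $\Cone$ is nonpositive. The divergence theorem for $\varpi\mathbf J$ on $\Omega_T$ therefore gives $\int N\omega^2e\lesssim\int\omega^2(e+t^2|\Box v_0|^2)$. So for small $T$, with norms in $L^2(\Omega_T)$,
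\[
N(T)\|\omega[v_0]\|^2\lesssim\|\omega t\Box v_0\|^2 .
\]
The derivatives of the cutoffs are supported where $R\sim t$. By \eqref{eq:V},
\[
t|\Box v_0|+\sum_zt|(\Box+5W_z^4)(\chi_zv)|\lesssim t|\cL v|+[v].
\]
Adding Lemma~\ref{lem:one} for each $\chi_zv$, we get $N(T)\|\omega[v]\|^2\lesssim\|\omega t\cL v\|^2+\|\omega[v]\|^2$. Since $N(T)\to\infty$ as $T\to0$, the lemma follows.
\end{proof}

\subsection{Right inverse}

\begin{lemma}\label{lem:pointwise}
If $u=G^-(\tilde Vu+g)$ in $\Omega_\tau$, where $\tau\leq1$ and $|\tilde V|\lesssim s^{-2\nu}$, then
\[
\|u\|_{L^\infty(\Omega_\tau)}\lesssim\|s^{-2\nu}g\|_{L^\infty(\Omega_\tau)}+\|s^{-4\nu}u\|_{L^2(\Omega_\tau)} .
\]
\end{lemma}

\begin{proof}
The operator $G^-$ is positive and bounded on $L^\infty(\Omega_\tau)$. It satisfies $s^{-2\nu}G^-|f|\le G^-|s^{-2\nu}f|$. Inserting the equation into itself gives
\[
|u|\lesssim G^-|g|+G^-G^-|s^{-2\nu}g|+G^-G^-|s^{-4\nu}u| .
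\]
The convolution kernel of $G^-G^-$ is the forward fundamental solution of $\Box^2$, which is the bounded function $\mathbf 1_\M/(8\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
By Lemma~\ref{lem:carleman}, the functional $\omega\cL v\mapsto\int_{\Omega_T}fv$ is well defined and has norm at most $\|f/\omega\|_{L^2}$. Let $u/\omega$ be its Riesz representative in the closure of its domain in $L^2(\Omega_T)$. Then $u$ is linear in $f$, and $\|u/\omega\|_{L^2}\le\|f/\omega\|_{L^2}$.

After extension by zero, $\Box u+Vu=f$ holds as distributions in $\{s<T\}\setminus\{0\}$. It also holds across the origin, by a cutoff argument, because $\omega$ vanishes to infinite order. The set $\{s<T\}$ contains the past of each of its points, and $u$ is supported in $\overline\M$. Hence $u=G^-(Vu-f)$. Since $\tau^{-4\nu}\omega(\tau)$ is increasing for small $\tau$, Lemma~\ref{lem:pointwise} gives $|u|\lesssim s^{-4\nu}\omega\|f/\omega\|_{L^\infty}$.
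\end{proof}

\section{Nonlinear solutions}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Let $\phi_A$ be given by Proposition~\ref{prop:approx}.

\emph{Step 1: existence.} The error $P[\phi_A]$ vanishes to infinite order. So we can let $N$ grow so slowly that $|P[\phi_A]|\le s^{2N(s)}$ for small $s$. By \eqref{eq:omega}, $\omega(\tau)\ge\tau^{N(\tau)}$, and thus $|P[\phi_A]|\le\omega^2$. Let $\mathcal N(u)=(\phi_A+u)^5-\phi_A^5-5\phi_A^4u$. For $|u|,|u'|\le1$,
\[
|\mathcal N(u)-\mathcal N(u')|\lesssim s^{-3\alpha}(|u|+|u'|)|u-u'| .
\]
By Proposition~\ref{prop:linear}, the map $f\mapsto-P[\phi_A]-\mathcal N(\mathfrak Sf)$ has Lipschitz constant $O(T^{-10\nu}\omega(T))$ on the unit ball of $\omega L^\infty(\Omega_T)$. It sends $0$ to an element of norm at most $\omega(T)$. For small $T$ it therefore has a fixed point $f$. With $u=\mathfrak Sf$, the function $\phi=\phi_A+u$ solves \eqref{eq:P}. From now on we restrict to a set $\M\cap\{t<T'\}\subset\Omega_T$.

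\emph{Step 2: interior regularity.} Call a function \emph{small in $L^p$} if its $L^p$ norm on $\{t<\tau\}$ is $O(\tau^a)$ for every $a$. We show that every $Z^Iu$ is small in $L^\infty$. This is known for $I=0$. With all functions extended by zero,
\begin{equation}\label{eq:u}
-\Box u=P[\phi_A]+(\phi_A+u)^5-\phi_A^5 .
\end{equation}
Each $Z^I\phi_A$ is bounded by a power of $1/t$, and each $Z^IP[\phi_A]$ is small in $L^\infty$.

Suppose the claim holds for $|I|\le n$. For these $I$, \eqref{eq:u} shows that $\Box Z^Iu$ is small in $L^\infty$. By the energy inequality for $\Box$, $\partial Z^Iu$ is small in $L^2$. So for $|J|=n+1$ the function $Z^Ju$ is small in $L^2$. It is supported in $\overline\M$ and solves $-\Box Z^Ju=5\phi^4Z^Ju+g$, with $g$ small in $L^\infty$. By Lemma~\ref{lem:pointwise} it is small in $L^\infty$. This proves the claim. In particular, $\phi$ is smooth in $\M$.

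\emph{Step 3: regularity at the cone.} Let $\theta<\alpha$. By Step 2, $\phi\in t^{\alpha-1}\cX^{0,\theta}$. If $\phi\in t^{\alpha-1}\cX^{j,\theta}$, then
\[
\Box\phi=-\phi^5\in t^{5\alpha-5}\cX^{j,\theta}\subset t^{\alpha-3}\cX^{j,\theta},
\]
because $\alpha>1/2$. Lemma~\ref{lem:cone} and induction give $\phi\in t^{\alpha-1}\cX^{j,\theta}$ for all $j$. So $\phi$ is $C^\theta$ up to $\Cone$ for every $\theta<\nu/2$.

In the smooth case, $\phi_A\in t^{\alpha-1}\cX^{j,\theta}$ and $P[\phi_A]\in t^a\cX^{j,\theta}$ for all $a,j,\theta$. The same induction applied to \eqref{eq:u}, with $a$ arbitrarily large, gives $u\in t^a\cX^{j,\theta}$ for all $a,j,\theta$. So $\phi$ is smooth up to $\Cone$.

\emph{Step 4: convergence.} Take $\theta\in(1/2,\alpha)$. By \eqref{eq:adapted} and Step 2 on $\D_z$, and by Step 3 on $\D_\ext$,
\[
\Big|\partial\Big(\phi-\sum_zW_z\Big)\Big|\lesssim t^{\alpha-2}\varrho^{-(1-\theta)_+}.
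\]
The norm of the right side in $L^2(|x|<t)$ is $O(t^{(\nu-1)/2})$.

It remains to compare $W_z$ with $\sigma_zW^{\lambda_zt^{-\nu},z,\xi_z}$. On a slice of constant $t$ use the variable $X=t^{-\nu}x_z$. Then $\dd x=\gamma_z^{-1}t^{3\nu}\dd X$ and $t_z=t/\gamma_z-t^\nu z\cdot X$. For fixed $X$ and $t\to0$,
\[
t^\nu/\mu_z(t_z)\to\gamma_z^\nu/c_z^2=\lambda_z,\qquad\zeta_z(t_z)/\mu_z(t_z)\to\xi_z .
\]
So $t^{3\nu/2}\partial\big(W_z-\sigma_zW^{\lambda_zt^{-\nu},z,\xi_z}\big)$ tends to zero for each $X$. In $\M$ it is bounded by $C\jp X^{-2}\in L^2(\R^3)$. Dominated convergence gives \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:adm} to the data of Lemma~\ref{lem:data}\,a) and b), respectively.
\end{proof}

\end{document}
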